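\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rank}{\operatorname{rank}}

\title[Short proofs for principal-ideal responses]{Short Proofs of the\\
Principal-Ideal Response Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every fixed compact shift of a random compact operator $X$
generates a deterministic principal ideal. Zhao proved that these ideals
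are then given by one affine formula. We prove this theorem, with all its
equivalent conditions, in half a page and without singular values. Each
condition amounts to saying that the difference of two copies of $X$ lies
in the ideal generated by any shift of a third. We also shorten the proofs
of Zhao's dichotomy for finite operator spaces and of the response formula
for alternating quadratic evaluations. The latter follows from one scalar
moment inequality and finite-dimensional linear algebra.
\end{abstract}

\maketitle

\section{Introduction}
For a compact operator $T$, let $\I(T)$ be the set of finite sums
$\sum_lA_lTB_l$ with $A_l,B_l$ bounded. The \emph{response} of a random
compact operator $X$ assigns to each compact $B$ the random ideal $\I(X+B)$.
The main theorem of Zhao~\cite{Zhao} gives four equivalent descriptions of
the operators $X$ whose response is deterministic. One of them is the
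affine law
\begin{equation}\label{intro:affine}
 \I(X+B)=J+\I(B-C)\qquad\text{almost surely},
\end{equation}
with a principal ideal $J$ and a compact operator $C$ that do not depend
on $B$.

Our proof of this result, Theorem~\ref{thm:affine} below, passes through a
fifth condition. For independent copies $X,X',X''$ and each fixed $B$, it
requires
\begin{equation}\label{intro:third}
 X-X'\in\I(X''+B)\qquad\text{almost surely}.
\end{equation}
The operator on the left is independent of the ideal on the right. This
makes \eqref{intro:third} easy to deduce from the other conditions. It also
makes it easy to use: when $-B$ is a fourth copy, the two sides become
exchangeable, so $\I(X-X')$ is deterministic, and \eqref{intro:affine}
follows. Section~\ref{sec:affine} contains the whole proof and uses no
outside result on operator ideals.

The paper \cite{Zhao} has two further main theorems that decide when a
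response is deterministic. We reprove both in full, with the same
numbering. Theorem~\ref{thm:dichotomy} concerns finite-dimensional operator
spaces. Separation of a convex set replaces the maximal-volume simplex of
\cite{Zhao}, and a uniform grid replaces its covering by balls of prescribed
radii.

Theorem~\ref{thm:exterior} computes $J$ and $C$ for an alternating quadratic
form in a random array with two-sided curvature bounds. Here the saving is
largest. For the upper bound we test the operator on two Gaussian vectors
and take a scalar moment whose order is an effective rank. This replaces
polarization, Harg\'e's convex comparison and Gaussian comparison. For the
lower bound we condition only in finite dimensions and pass to the limit
once, at the end. This removes the stability theory for curvature bounds
and the construction of series on infinite-dimensional conditional fibers.
The fourth main theorem of \cite{Zhao}, on attainable raw ideals, is deduced
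there from Theorem~\ref{thm:exterior} by a covariance computation. We do not
reprove it.

\smallskip\noindent\textbf{Related work.}
The three theorems are due to Zhao, apart from condition
\eqref{intro:third}, and we know of no proofs other than those in
\cite{Zhao}. We cite no lemma of that paper but keep several of its ideas.
In Section~\ref{sec:affine} these are the freezing of a sample by Fubini's
theorem and the function $q$. The proof in \cite{Zhao} also invokes a
singular-value description of ideals and a completion lemma, although it
needs only the elementary part of the latter. In
Section~\ref{sec:dichotomy} we keep the slab covers and the blockwise form
of the perturbation. In Section~\ref{sec:exterior} we keep the compensator
with its rank decomposition, the odd--even splitting, the statement of the
Laplace bound, and its application to row distances.

The identity relating row distances to singular values appears in Tao and
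Vu \cite[Lemma~A.4]{TV}. The scalar quadratic estimate is of Hanson--Wright
type and is a special case of the results of Adamczak and Wolff~\cite{AW},
who also linearize norms with Gaussian vectors. Random test vectors are used
to bound operator and tensor norms in the variational method; see
Zhivotovskiy~\cite{Zhiv} and Aden-Ali~\cite{AdenAli}, and
Bahmani~\cite{Bahmani} for a version based on scalar moments.
Lemma~\ref{lem:norm} is an elementary relative of these arguments.

Hilbert spaces are real and separable. Null sets are allowed to depend on
the shift $B$.

\section{Affine responses from a third copy}\label{sec:affine}

Let $\K$ be the space of compact operators on a Hilbert space $H$, with the
operator norm and its Borel $\sigma$-field. The next lemma justifies every
use of Fubini's theorem below.

\begin{lemma}[Measurability of membership]\label{lem:borel}
The set $\{(S,T)\in\K^2:S\in\I(T)\}$ is an $F_\sigma$ set.
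\end{lemma}
\begin{proof}
It is the union over $m$ of the sets of pairs with
$S=\sum_{l\le m}A_lTB_l$ and $\|A_l\|,\|B_l\|\le m$. Given a convergent
sequence of such pairs, pass to a subsequence along which all multipliers
converge in the weak operator topology. If $A^k\to A$ and $B^k\to B$ weakly
and $T^k\to T$ in $\K$, then $T^kB^kx\to TBx$ in norm by compactness, so
$A^kT^kB^k\to ATB$ weakly. Hence each of these sets is closed.
\end{proof}

\begin{maintheorem}[Affine structure]\label{thm:affine}
Let $X,X',X''$ be independent, identically distributed Borel random
elements of $\K$. These five conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $B\in\K$ there is a principal ideal that equals $\I(X+B)$
almost surely.
\item The event $\{X-X'\in M\}$ has probability $0$ or $1$ for each
principal ideal $M$, and for each $B\in\K$ almost surely one of
$\I(X+B)$, $\I(X'+B)$ contains the other.
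\item Some principal ideal $J$ and some $C\in\K$ satisfy
$\I(X+B)=J+\I(B-C)$ almost surely for each $B\in\K$.
\item Some $C\in\K$ satisfies $\I(X+X'+C+B)\subseteq\I(X+B)$ almost surely
for each $B\in\K$.
\item For each $B\in\K$, almost surely $X-X'\in\I(X''+B)$.
\end{enumerate}
In that case the ideal $J$ and the coset $C+J$ in \textup{(iii)} are
determined by $X$. The ideal is the least value of the response, and the
coset is the set of shifts at which this value is taken almost surely.
Moreover $\I(X-X')=J$ and $X+C\in J$ almost surely.
\end{maintheorem}
\begin{proof}
(v)$\Rightarrow$(iii). Take four independent copies. Conditioning on $X_4$
and using (v) with $B=-X_4$ gives $X_1-X_2\in\I(X_3-X_4)$ almost surely. By
symmetry, $\I(X_1-X_2)=\I(X_3-X_4)$ almost surely. Freeze a typical value of
$(X_3,X_4)$, and then a typical value $-C$ of $X_2$. This yields a principal
ideal $J$ with
\begin{equation}\label{eq:pair}
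 \I(X-X')=J,\qquad X+C\in J\qquad\text{almost surely}.
\end{equation}
Condition (v) now says that $J\subseteq\I(X+B)$ almost surely. Since $X+B$
and $B-C$ differ by an element of $J$,
\begin{equation}\label{eq:subtract}
 \I(X+B)=J+\I(X+B)=J+\I(B-C)\qquad\text{almost surely}.
\end{equation}

(i)$\Rightarrow$(v). Almost surely $\I(X''+B)$ contains both $X+B$ and
$X'+B$. Subtract.

(iv)$\Rightarrow$(v). Apply (iv) to the pairs $(X'',X)$ and $(X'',X')$.
Almost surely $\I(X''+B)$ contains both $X''+X+C+B$ and $X''+X'+C+B$.
Subtract.

(ii)$\Rightarrow$(v). Put $Y=X+B$, $Y'=X'+B$ and
$q(y)=\Pbb\{Y\in\I(y)\}$. By comparability,
\[
 \Pbb\{q(Y)=0\}^2=\Pbb\{q(Y)=q(Y')=0\}
 \le2\,\Pbb\{q(Y')=0,\ Y\in\I(Y')\}=0.
\]
So for almost every value $y$ of $X''+B$ we have
$\Pbb\{X-X'\in\I(y)\}\ge q(y)^2>0$, and this probability must be $1$.

Finally assume (iii). Then (i) holds, hence (v) and \eqref{eq:pair}, and
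(i) with \eqref{eq:pair} gives (ii). The choice $B=C$ in (iii) shows that
$X'+C\in J$ almost surely, and $J\subseteq\I(X+B)$ gives (iv). For any pair
in (iii), the ideal $J+\I(B-C)$ contains $J$ and equals it exactly when
$B\in C+J$. This identifies $J$ and $C+J$ as stated, so \eqref{eq:pair}
holds for every such pair.
\end{proof}

\section{The dichotomy for finite operator spaces}\label{sec:dichotomy}

From now on we need the singular values
$s_n(T)=\inf_{\rank F<n}\|T-F\|$. They satisfy
$s_n(ATB)\le\|A\|\|B\|s_n(T)$ and $s_{j+k-1}(S+T)\le s_j(S)+s_k(T)$. By
Calkin's classical correspondence \cite{Calkin,KW}, $S\in\I(T)$ holds
exactly when $s_n(S)\le cs_{\lceil n/M\rceil}(T)$ for some $c,M$ and all
$n$. For $T\ne0$ this can be written as
\begin{equation}\label{eq:calkin}
 S\in\I(T)\iff s_{mn}(S)\le m\,s_n(T)
 \quad\text{for some integer $m\ge1$ and all $n$}.
\end{equation}
By monotonicity, $m$ may be enlarged freely, and it is enough to verify the
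inequality when $n$ is a large power of two.

Fix linearly independent $A_1,\ldots,A_d\in\K$ and set
\[
 A(x)=\sum_ix_iA_i,\qquad S=\Bigl(\sum_iA_i^*A_i\Bigr)^{1/2},\qquad
 a_n=s_n(S),\qquad J=\I(S).
\]
The polar decomposition of $h\mapsto(A_ih)_i$ provides contractions $U_i$
with $A_i=U_iS$ and $S=\sum_iU_i^*A_i$. Thus $J=\sum_i\I(A_i)$. We suppose
that $S$ has infinite rank. Since $A(x)\in J$, the exceptional set of a
shift $B$ has the two descriptions
\[
 E_B=\{x\in\R^d:\I(A(x)+B)\ne J+\I(B)\}=\{x\in\R^d:S\notin\I(A(x)+B)\}.
\]

\begin{maintheorem}[Saturation dichotomy]\label{thm:dichotomy}
These five conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an integer $m\ge2$ with $\sum_na_{mn}/(na_n)<\infty$.
\item Each $E_B$ has Hausdorff dimension at most $d-1$.
\item Each $E_B$ is Lebesgue null.
\item Each $E_B$ has empty interior.
\item For each $B\in\K$, the ideals $\I(A(G)+B)$ and $\I(A(G')+B)$ are
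almost surely comparable, where $G,G'$ are independent standard Gaussian
vectors.
\end{enumerate}
If they hold, each $E_B$ is a $G_\delta$ set with $\mathcal H^q(E_B)=0$ for
all $q>d-1$, and dimension $d-1$ can occur.

If they fail, then $E_B=\R^d$ for all $B$ in a dense $G_\delta$ subset of
$\K$. For these $B$, each fiber of $x\mapsto\I(A(x)+B)$ is contained in an
affine hyperplane, and two independent samples from any law vanishing on
hyperplanes give almost surely incomparable ideals. Also, given
$R,\varepsilon>0$, some $D\in J$ with $\|D\|<\varepsilon$ has
$\I(A(x)+D)\subsetneq J$ for all $x\in[-R,R]^d$.
\end{maintheorem}

\subsection{Dyadic ratios and slabs}
Write $\rho_j(L)=a_{2^{j+L}}/a_{2^j}\in(0,1]$.

\begin{lemma}[Change of exponent]\label{lem:ratio}
Let $p>0$. Condition \textup{(i)} holds exactly when
$\sum_j\rho_j(L)^p<\infty$ for some integer $L\ge1$.
\end{lemma}
\begin{proof}
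For $p=1$, sum the inequalities
$a_{2mn}/(2a_n)\le\sum_{n\le k<2n}a_{mk}/(ka_k)\le a_{mn}/a_{2n}$ over the
powers of two $n$. Next, $\rho_j(kL)=\prod_{0\le h<k}\rho_{j+hL}(L)$, so
$\rho_j(kL)^{p/k}\le\sum_{0\le h<k}\rho_{j+hL}(L)^p$. Summability with one
exponent therefore gives it with any other after enlarging $L$.
\end{proof}

\begin{lemma}[Slabs by separation]\label{lem:slab}
Let $k\ge2d(d+1)$ be an integer and $t>0$. The set
$F=\{x:s_n(A(x)+B)\le t\}$ lies between two parallel hyperplanes at distance
$w=3dt/a_{kn}$.
\end{lemma}
\begin{proof}
Let $y$ be in the convex hull of $F-F$. By Carath\'eodory's theorem it is a
convex combination of $d+1$ differences, so $s_{2(d+1)n}(A(y))\le2t$. If the
hull contained $w$ times every coordinate vector, then
$s_{2(d+1)n}(A_i)\le2t/w$ for all $i$, and $S=\sum_iU_i^*A_i$ would give
$a_{kn}\le2dt/w<a_{kn}$. So the hull omits a point of norm $w$. Separation
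gives a unit vector $u$ with $\langle u,y\rangle\le w$ on $F-F$.
\end{proof}

\subsection{Failure on a cube}

\begin{lemma}[A grid of blocks]\label{lem:cube}
If \textup{(i)} fails and $R,\varepsilon>0$, then $[-R,R]^d\subseteq E_D$
for some $D\in J$ with $\|D\|<\varepsilon$.
\end{lemma}
\begin{proof}
Write $S=\sum_ka_k\,v_k\otimes v_k$ with $v_k$ orthonormal, where
$(u\otimes v)h=\langle v,h\rangle u$. For points $z(k)$ of the cube, to be
chosen, put $D=-\sum_iA_i\sum_kz_i(k)\,v_k\otimes v_k\in J$. From $A_i=U_iS$
we get
\begin{equation}\label{eq:sup}
 s_n(A(x)+D)\le d\,\sup_{k\ge n}|x-z(k)|_\infty\,a_k.
\end{equation}
Set $z(k)=0$ for $k<n_0$, where $dRa_{n_0}<\varepsilon$. Then
$\|D\|<\varepsilon$.

At stage $L=1,2,\ldots$, put $m=2^L$, $\delta=1/(3Rdm)$ and
$\rho_j=\rho_j(L)$. We claim that there are $\eta>0$ and indices
$n_1<\cdots<n_{N+1}$, beyond all those used so far, such that
\begin{equation}\label{eq:blocks}
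 N=\lceil1/(\delta\eta)\rceil^d,\qquad a_{mn_i}\ge\eta a_{n_i},\qquad
 a_{n_{i+1}}\le\delta a_{mn_i}\qquad(1\le i\le N).
\end{equation}
If for some $\eta>0$ infinitely many $j$ have $\rho_j\ge\eta$, take
sufficiently sparse $n_i$ among the corresponding powers $2^j$. Otherwise
$\rho_j\le\delta$ for all $j$ beyond some $j_0$, which we take as large as
needed. Lemma~\ref{lem:ratio} gives $\sum_j\rho_j^{d+1}=\infty$, so the
number of $j\ge j_0$ with $\rho_j\ge\eta$ is not $O(\eta^{-d})$ as
$\eta\downarrow0$. For a suitable $\eta$ we can thus select $N$ such $j$ at
mutual distance at least $2L$. Their powers $2^j$, followed by
$n_{N+1}=m^2n_N$, satisfy \eqref{eq:blocks}.

Cut the cube into $N$ equal subcubes, of side at most $2R\delta\eta$. Let
$z(k)$ be the center of the $i$th one for $n_i\le k<n_{i+1}$, and let
$z(k)=0$ at indices that no stage uses. For $x$ in the $i$th subcube,
\eqref{eq:sup} and \eqref{eq:blocks} give
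\[
 s_{n_i}(A(x)+D)\le2Rd\max\{\delta\eta a_{n_i},a_{n_{i+1}}\}
 \le2Rd\delta\,a_{mn_i}<a_{mn_i}/m.
\]
Since $m$ is arbitrarily large, \eqref{eq:calkin} shows that $x\in E_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume (i), let $q>d-1$, and take $L$ from Lemma~\ref{lem:ratio} with
$p=q-d+1$. Fix $k=2^c\ge2d(d+1)$ and put
$F_j=\{x:s_{2^j}(A(x)+B)\le a_{k2^{j+L}}\}$. By \eqref{eq:calkin}, each
point of $E_B$ lies in infinitely many $F_j$. By Lemma~\ref{lem:slab},
$F_j$ lies in a slab of width $w_j=3d\rho_{j+c}(L)$. Its part in a fixed
cube is covered by $O(w_j^{1-d})$ balls of radius $w_j$. Since
$\sum_jw_j^{q-d+1}<\infty$, we obtain $\mathcal H^q(E_B)=0$, and (ii)
follows. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) and
(iii)$\Rightarrow$(v) are clear. Lemma~\ref{lem:cube} gives
(iv)$\Rightarrow$(i) and the last assertion.

For $x\in E_B$, the set $\{y:A(y)+B\in\I(A(x)+B)\}$ is an affine subspace.
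It is proper, since otherwise $\I(A(x)+B)$ would contain every $A_i$. Under
a law vanishing on hyperplanes, two independent samples therefore give
incomparable ideals almost surely on the event that both lie in $E_B$. This
proves (v)$\Rightarrow$(iii), as well as the assertions on fibers and
incomparability when $E_B=\R^d$.

By Lemma~\ref{lem:borel}, each $E_B$ is a $G_\delta$ set. So is
$\mathcal G_R=\{B:[-R,R]^d\subseteq E_B\}$, because projection along a
compact factor preserves $F_\sigma$ sets. If $F$ has finite rank and
$S\in\I(T+F)$, then $T\ne0$, so $F\in\I(T)$ and $S\in\I(T)$. Hence
$\mathcal G_R$ is invariant under finite-rank translations. If (i) fails,
it is nonempty by Lemma~\ref{lem:cube}, and therefore dense. Apply Baire's
theorem to $\bigcap_{R\in\mathbb N}\mathcal G_R$.

For sharpness, let $A_1=\operatorname{diag}(e^{-n})$ on a subspace, and let
$A_2,\ldots,A_d$ project onto lines orthogonal to it and to each other. Then
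(i) holds and $E_0=\{x_1=0\}$.
\end{proof}

\section{Exterior evaluation}\label{sec:exterior}

\subsection{The model}
Let $Q\ge0$ be a trace-class operator on $H$ of rank at least two. In this
section $q_n=s_n(Q)$, $a_n=\sqrt{q_n}$, and $D_a=\operatorname{diag}(a_n)$
in an ordered eigenbasis of $Q$. Let $K\ne0$ be a skew-adjoint
Hilbert--Schmidt operator on a second space $H_0$. Put $\kappa_n=s_n(K)$ and
write
\[
 K=\sum_{\ell\ge1}K_\ell,\qquad
 K_\ell=\kappa_{2\ell}(f_\ell\otimes g_\ell-g_\ell\otimes f_\ell),
\]
where the vectors in the nonzero blocks are orthonormal and
$\kappa_{2\ell-1}=\kappa_{2\ell}$. Let $Z=(Z_{ik})$ be a centered random
array, with rows indexed by the eigenbasis of $Q$ and columns by an
orthonormal basis of $H_0$. We assume that every finite set of entries has a
density $e^{-V}$, with $V\in C^{1,1}_{\mathrm{loc}}$ and
\begin{equation}\label{eq:curv}
 \alpha I\le\nabla^2V\le\beta I\quad\text{almost everywhere},
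\end{equation}
for fixed $0<\alpha\le\beta<\infty$. The symbol $\lesssim$ hides absolute
constants only.

We use one published probabilistic inequality. If $\xi$ has density $e^{-V}$
and $V-\alpha|x|^2/2$ is convex, then
\begin{equation}\label{eq:sobolev}
 \|f(\xi)-\E f(\xi)\|_{L^p}\lesssim\sqrt{p/\alpha}\;\|\nabla f(\xi)\|_{L^p}
 \qquad(p\ge2)
\end{equation}
for locally Lipschitz $f$ with $f(\xi)$ integrable. This combines the
Bakry--\'Emery logarithmic Sobolev inequality \cite{BE,BL} with the moment
bound of Aida and Stroock~\cite{AS}; see \cite[Section~3]{AW}.

For a matrix $M$ put $[M]_p=\|M\|_{\HS}+\sqrt p\,\|M\|$, and let $\xi$ be
centered. Linear $f$ give $\|\langle c,\xi\rangle\|_{L^p}\lesssim
\sqrt{p/\alpha}\,|c|$, so $\E|M\xi|^2\lesssim\alpha^{-1}\|M\|_{\HS}^2$.
Taking $f(x)=|Mx|$ and then $f(x)=\langle x,Mx\rangle$, we obtain
\begin{equation}\label{eq:hw}
 \|M\xi\|_{L^p}\lesssim\alpha^{-1/2}[M]_p,\qquad
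 \|\langle\xi,M\xi\rangle-\E\langle\xi,M\xi\rangle\|_{L^p}
 \lesssim\alpha^{-1}\sqrt p\,[M]_p.
\end{equation}

For $L$ with finitely many nonzero entries, set
$W(L)=D_a(ZLZ^*-\E ZLZ^*)D_a$. By \eqref{eq:hw}, its $(i,j)$ entry has $L^2$
norm $\lesssim\alpha^{-1}a_ia_j\|L\|_{\HS}$. So $W$ extends to a bounded
linear map from Hilbert--Schmidt kernels to square-integrable random
Hilbert--Schmidt operators. Likewise $\mathcal Zf=D_aZf$ extends to a
bounded map $H_0\to L^4(H)$. For $F$ of finite rank, continuity gives
$W(F)=A(F)-\E A(F)$, where $A$ is linear and
$A(f\otimes g)=\mathcal Zf\otimes\mathcal Zg$. In particular
$\rank A(F)\le\rank F$.

Let $P_n$ be the projection that deletes the first $2n-2$ coordinates of
$H$. The compensator of \cite{Zhao} is
\begin{equation}\label{eq:comp}
 \mathfrak C=\sum_{\ell\ge1}P_{\ell+1}\,\E A(K_\ell)\,P_{\ell+1};
\end{equation}
we check convergence below. Put
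\[
 R_n=\sum_{j\ge n}q_j,\qquad T_n=\sum_{j\ge n}\kappa_j^2,\qquad
 E_n=\sum_{n\le i<j}q_iq_j,
\]
and define nonnegative sequences $e,r,w$ by
\[
 e_n^2=E_nT_n-E_{n+1}T_{n+1},\quad
 r_n^2=R_n^2T_n-R_{n+1}^2T_{n+1},\quad
 w_n^2=q_nR_nT_n+\kappa_n^2R_n^2.
\]
The theorem is stated with $e$ and $r$, but we work with $w$. Expansion gives
\begin{gather*}
 e_n^2=q_nR_{n+1}T_n+\kappa_n^2E_{n+1},\\
 r_n^2=q_n(R_n+R_{n+1})T_n+\kappa_n^2R_{n+1}^2
      =q_n(R_n+R_{n+1})T_{n+1}+\kappa_n^2R_n^2.
\end{gather*}
Thus $w_n^2\le2r_n^2$. Also
$2E_{n+1}\ge2\sum_{i\ge n+2}q_iR_i\ge R_{n+2}^2$, whence
$w_{n+2}^2/2\le e_n^2\le w_n^2$. Both $e$ and $w$ are nonincreasing and
$e_1>0$. Identifying sequences with diagonal operators, we get
$\I(e)=\I(w)$ from \eqref{eq:calkin}.

\subsection{Upper bounds from scalar moments}

\begin{lemma}[Gaussian test vectors]\label{lem:norm}
For Hilbert--Schmidt $L$ and $p\ge2$, the operator norm satisfies
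\[
 \bigl\|\|P_nW(L)P_n\|\bigr\|_{L^p}
 \lesssim\alpha^{-1}p^{-1/2}[P_nD_a]_p^2\,[L]_p.
\]
\end{lemma}
\begin{proof}
Compression does not increase $[\,\cdot\,]_p$. By Fatou's lemma we may
therefore assume that $L$ and $\Delta=P_nD_a$ are finite matrices. Put
$Y=P_nW(L)P_n$, and let $x,y$ be standard Gaussian vectors, independent of
each other and of $Z$.

Fix $Z$ and let $u,v$ be top singular vectors of $Y$. Given
$\langle x,u\rangle$ and $\langle y,v\rangle$, the conditional mean of
$\langle x,Yy\rangle$ is $\|Y\|\langle x,u\rangle\langle y,v\rangle$. A
standard Gaussian has $L^p$ norm of order $\sqrt p$, so Jensen's inequality
gives
\[
 p\,\|Y\|\lesssim\|\langle x,Yy\rangle\|_{L^p(x,y)}.
\]
Now fix $x,y$ instead. Then $\langle x,Yy\rangle$ is the centered quadratic
form in $Z$ with coefficients $(\Delta x)_i(\Delta y)_jL_{kl}$. By
\eqref{eq:hw},
\[
 \|\langle x,Yy\rangle\|_{L^p(Z)}
 \lesssim\alpha^{-1}\sqrt p\,|\Delta x|\,|\Delta y|\,[L]_p.
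\]
Combine the two displays by Fubini's theorem, and use
$\|\Delta x\|_{L^p}\lesssim[\Delta]_p$, which is \eqref{eq:hw} for a
Gaussian vector.
\end{proof}

\begin{proposition}[Compensated upper bound]\label{prop:upper}
The series \eqref{eq:comp} converges in norm, and $Y_0=W(K)+\mathfrak C$
satisfies $\|s_{6n-5}(Y_0)\|_{L^n}\lesssim\alpha^{-1}w_n$ for all $n\ge1$.
\end{proposition}
\begin{proof}
Cauchy--Schwarz and the bound on linear forms give
$|\langle x,\E A(K_\ell)y\rangle|\lesssim
\alpha^{-1}\kappa_{2\ell}|D_ax||D_ay|$. Hence the terms $\mathfrak C_\ell$
of \eqref{eq:comp} satisfy
\[
 \sum_{\ell\ge n}\|\mathfrak C_\ell\|
 \lesssim\alpha^{-1}\sum_{\ell\ge n}\kappa_{2\ell}q_{2\ell+1}
 \le\alpha^{-1}\sqrt{T_nq_nR_n}\le\alpha^{-1}w_n.
\]
Put $F=\sum_{\ell<n}K_\ell$. After compression by $P_n$, the terms with
$\ell<n$ cancel the mean of $A(F)$:
\[
 P_nY_0P_n=P_nA(F)P_n+P_nW(K-F)P_n+\sum_{\ell\ge n}\mathfrak C_\ell.
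\]
The first term has rank at most $2n-2$, and $Y_0-P_nY_0P_n$ has rank at most
$4n-4$. So it suffices to bound the $L^n$ norm of the middle term, which
vanishes unless $q_{2n-1}\kappa_{2n-1}>0$. Apply Lemma~\ref{lem:norm} with
\[
 p=2\min\{R_n/q_{2n-1},\ T_n/\kappa_{2n-1}^2\}\ge2n.
\]
For this $p$ we have $[P_nD_a]_p^2\lesssim R_n$ and
$[K-F]_p\lesssim\sqrt{T_n}$. The resulting bound is
$\alpha^{-1}R_n\sqrt{T_n/p}\le\alpha^{-1}w_n$.
\end{proof}

\subsection{Lower bounds in finite dimensions}
Call a random vector or matrix \emph{flat} if it has a positive continuous
density $f$ with
\[
 f(x+h)f(x-h)\ge f(x)^2e^{-|h|^2}\qquad\text{for all }x,h.
\]
Flatness is preserved by orthogonal maps and by conditioning on some
coordinates. When $\beta=1$, \eqref{eq:curv} makes every finite part of $Z$
flat.

\begin{lemma}[Laplace bound]\label{lem:laplace}
If $\xi$ is flat, $D$ is a matrix with $m$ rows and $z\in\R^m$, then
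\[
 \varphi(z):=\E e^{-|D\xi-z|^2/2}\le\det(I+DD^*)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Put $\Sigma=(I+DD^*)^{-1}$. For $y\in\R^m$, the vector $h=D^*\Sigma y$
satisfies $|h|^2+|Dh-y|^2=\langle y,\Sigma y\rangle$. Substitute $x\pm h$ for
$x$ in the integrals defining $\varphi(z\pm y)$. Cauchy--Schwarz and
flatness give
\[
 \sqrt{\varphi(z+y)\varphi(z-y)}\ge\varphi(z)\,e^{-\langle y,\Sigma y\rangle/2}.
\]
Integrate over $y$. The left side gives at most $\int\varphi=(2\pi)^{m/2}$,
and the right side gives $\varphi(z)(2\pi)^{m/2}(\det\Sigma)^{-1/2}$.
\end{proof}

Write $\tau_n(M)=\sum_{j\ge n}s_j(M)^2$ and
$\varepsilon_n=\sum_{k\ge n}4k2^{-k/2}$, so that
$\sum_n\varepsilon_n<\infty$.

\begin{lemma}[Shifted linear images]\label{lem:linear}
Let $Y=LUM+F$, where $U$ is a flat matrix and $L,M,F$ are deterministic
finite matrices. With probability at least $1-\varepsilon_n$,
\begin{align}
 8s_n(Y)^2&\ge s_{3n}(L)^2\tau_{3n}(M)+s_{3n}(M)^2\tau_{3n}(L),
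 \label{eq:lin1}\\
 24\tau_n(Y)&\ge\tau_{3n}(L)\,\tau_{3n}(M).\label{eq:lin2}
\end{align}
\end{lemma}
\begin{proof}
Put $\tau=\tau_{3n}(M)$ and $b=s_{3n}(M)$. We first show that
\begin{equation}\label{eq:half}
 \Pbb\{4s_n(Y)^2<s_{3n}(L)^2\tau\}\le2n2^{-n/2}.
\end{equation}
We may assume that $b$ and $s_{3n}(L)$ are positive and, after rotating,
that $L=\operatorname{diag}(s_i(L))$. Divide the first $2n$ rows of $Y$ by
the corresponding $s_i(L)$, and call the resulting matrix $\widetilde Y$.
Then $s_n(Y)\ge s_{3n}(L)s_n(\widetilde Y)$.

Let $d_i$ be the distance from the $i$th row of $\widetilde Y$ to the span
of its other rows. Condition on all rows of $U$ except the $i$th row $u_i$.
Then $d_i=|PM^*u_i-z|$, with $z$ fixed and $P$ a fixed orthogonal projection
of corank less than $2n$. Thus $s_j(PM^*)\ge s_{j+2n-1}(M)$. Since
$1+t\ge2^t$ on $[0,1]$, the matrix $D=PM^*/b$ satisfies
\[
 \det(I+DD^*)\ge\prod_{j\ge2n}\bigl(1+s_j(M)^2/b^2\bigr)\ge2^{\,n+\tau/b^2}.
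\]
By Lemma~\ref{lem:laplace} and Markov's inequality,
\[
 \Pbb\{d_i^2\le\tau/2\}\le e^{\tau/(4b^2)}\,2^{-n/2-\tau/(2b^2)}\le2^{-n/2}.
\]
If all $d_i^2$ exceed $\tau/2$, then $\widetilde Y\widetilde Y^*$ is
invertible and its inverse has diagonal entries $d_i^{-2}$. Hence
\[
 n\,s_n(\widetilde Y)^{-2}\le\sum_{j\le2n}s_j(\widetilde Y)^{-2}
 =\sum_{i\le2n}d_i^{-2}\le4n/\tau,
\]
which proves \eqref{eq:half}.

Apply \eqref{eq:half} to $Y$ and $Y^*$ at every index $k\ge n$. With
probability at least $1-\varepsilon_n$, we get $8s_k(Y)^2\ge\psi(3k)$ for
all $k\ge n$, where $\psi(j)=s_j(L)^2\tau_j(M)+s_j(M)^2\tau_j(L)$. This
includes \eqref{eq:lin1}. As $\psi$ is nonincreasing,
$3\sum_{k\ge n}\psi(3k)\ge\sum_{j\ge3n}\psi(j)\ge\tau_{3n}(L)\tau_{3n}(M)$,
which gives \eqref{eq:lin2}.
\end{proof}

\begin{proposition}[Lower bound under every shift]\label{prop:lower}
For each $B\in\K$, almost surely $W(K)+B\ne0$, and
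\[
 \Pbb\{s_n(W(K)+B)<w_{18n}/(32\beta)\}\le2\varepsilon_n\qquad(n\ge1).
\]
\end{proposition}
\begin{proof}
Replacing $Z$ by $\sqrt\beta Z$ and $B$ by $\beta B$, we may take $\beta=1$.
Let $K^N$ be the compression of $K$ to the first $N$ coordinates. Then
$K^N\to K$ in Hilbert--Schmidt norm, and $\|W(K^N)-W(K)\|\to0$ in
probability. Among the first $2N$ rows and $N$ columns of $Z$, let $U$
consist of the odd rows and $U'$ of the even rows. Let $u_i=a_{2i-1}$ and
$v_i=a_{2i}$, $i\le N$, be their weights. The odd--even block of $W(K^N)+B$
is
\[
 Y=D_uUM+F,\qquad M=K^NU'^{\,*}D_v,
\]
where the deterministic matrix $F$ absorbs both the mean and the shift.

Apply Lemma~\ref{lem:linear} to $M$ at index $3n$, and then to $Y$ at index
$n$, conditionally on $U'$. With probability at least $1-2\varepsilon_n$,
\begin{align*}
 8s_n(Y)^2&\ge u_{3n}^2\tau_{3n}(M)+s_{3n}(M)^2\tau_{3n}(D_u)\\
 &\ge\tfrac1{24}\,\tau_{9n}(D_v)
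 \bigl(u_{9n}^2\tau_{9n}(K^N)+s_{9n}(K^N)^2\tau_{9n}(D_u)\bigr).
\end{align*}
As $N\to\infty$, both $\tau_{9n}(D_u)$ and $\tau_{9n}(D_v)$ have limits at
least $R_{18n}/2$. The last line therefore has a limit at least
$w_{18n}^2/96$. Since $8\cdot96<32^2$ and
$s_n(W(K)+B)\ge s_n(Y)-\|W(K^N)-W(K)\|$, the probability bound follows.

Nonvanishing needs a separate argument when $w$ has finite support.
Lemma~\ref{lem:laplace} gives $\Pbb\{|D\xi-z|\le t\}\le2t/\|D\|$ for flat
$\xi$. The $(1,2)$ entry of $W(K^N)+B$ has the form
$a_1a_2(\langle Z_1,K^NZ_2\rangle-b_N)$, where $Z_1,Z_2$ are the first two
rows of $Z$ and $b_N$ is deterministic. Conditioning on $Z_2$,
\[
 \Pbb\{|\langle Z_1,K^NZ_2\rangle-b_N|\le t^2\}
 \le\Pbb\{|K^NZ_2|\le t\}+2t\le2t/\|K^N\|+2t.
\]
Let $N\to\infty$ and then $t\downarrow0$. The $(1,2)$ entry of $W(K)+B$ is
almost surely nonzero.
\end{proof}

\subsection{The response}

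\begin{maintheorem}[Response of the exterior evaluation]\label{thm:exterior}
Under \eqref{eq:curv}, with $\rank Q\ge2$ and $K\ne0$, each $B\in\K$
satisfies
\[
 \I(W(K)+B)=\I(e)+\I(B-\mathfrak C)\qquad\text{almost surely}.
\]
The ideal $\I(e)$ and the coset $\mathfrak C+\I(e)$ are the only ones with
this property. Moreover
$\|s_{6n-5}(W(K)+\mathfrak C)\|_{L^n}\lesssim\alpha^{-1}r_n$ for all $n\ge1$.
\end{maintheorem}
\begin{proof}
The moment bound is Proposition~\ref{prop:upper} together with
$w_n^2\le2r_n^2$. Let $J=\I(e)=\I(w)$. By the same proposition and Markov's
inequality, there is an absolute $c$ with
$\Pbb\{s_{6n-5}(W(K)+\mathfrak C)>c\alpha^{-1}w_n\}\le2^{-n}$.
Borel--Cantelli and \eqref{eq:calkin} give $W(K)+\mathfrak C\in J$ almost
surely. In the same way, Proposition~\ref{prop:lower} gives
$J\subseteq\I(W(K)+B)$ almost surely. The formula now follows by
subtraction, as in \eqref{eq:subtract}. Uniqueness is part of
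Theorem~\ref{thm:affine}.
\end{proof}

\section*{Declaration of AI Use}
The proofs and text of this note were produced by an AI model.

\end{document}
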